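\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large\bf Ray's theorem in all directions and hyperplane sections\\ of Brownian motion
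\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} Ray's theorem states that the local time of linear Brownian motion is positive throughout the interior of its range. We prove that, for planar Brownian motion, this holds for all projections at once: almost surely, every line that meets the interior of the convex hull of the path carries positive local time, and meets the path in a set of dimension one. This strengthens the theorem of Bass and Burdzy on the absence of cut lines. We deduce it from a description of all hyperplane sections of Brownian motion in $\R^d$. The set of times spent in any hyperplane is the support of its local time together with at most $d$ isolated times. Hyperplanes with $j$ isolated crossings and $m$ isolated touchings exist if and only if $2j+m<d$ or $(j,m)=(0,d)$, and they then form a set of dimension $d-2j-m$. In particular, a Brownian loop can be cut in two by a hyperplane which meets it only twice if and only if $d\ge5$.
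\par}

\bigskip

\section{Introduction and main results}

Let $B=(B_t,t\ge0)$ be a Brownian motion in $\R^d$, $d\ge2$, started at the origin. We identify an oriented hyperplane $\{x: v\cdot x=a\}$ with the point $h=(v,a)$ of $\Hb:=\Sb^{d-1}\times\R$, and we set
\[
X^h_t:=v\cdot B_t-a,\qquad \Zc^h:=\{t>0: X^h_t=0\}.
\]
For fixed $h$, the process $X^h$ is a linear Brownian motion. Its local time at $0$, denoted by $(L^h_t,t\ge0)$, has a version which is jointly continuous in $(t,h)$ \cite{Bas}. The function $h\mapsto L^h_t$ is the Radon transform of the occupation measure of $B$ up to time $t$. For $J=[s,t]$ we write $L^h(J):=L^h_t-L^h_s$.

Ray's theorem \cite{Ray} says that, for a fixed direction $v$, almost surely $L^{(v,a)}_t>0$ for all $a$ strictly between the minimum and the maximum of $v\cdot B$ on $[0,t]$. We are concerned with the following question: \emph{does Ray's theorem hold for all directions simultaneously?}

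One obstruction would be a \emph{cut hyperplane}, that is, a hyperplane with $B([0,u))$ on one side and $B((u,t])$ on the other for some $u\in(0,t)$. These exist for $d\ge3$, so the question is a planar one. Bass and Burdzy \cite{BB} proved that planar Brownian motion has no cut lines. Their theorem leaves open the possibility that an exceptional line is crossed at an infinite set of times which is too thin to carry local time. To our knowledge this has remained undecided since their work. Our first result settles the question.

\begin{Thm}\label{thm:ray}
Let $d=2$. Almost surely, for every compact interval $J\subset[0,\infty)$ and every line $h$ which meets the interior of the convex hull of $B(J)$, we have $L^h(J)>0$, and the intersection of $B(J)$ with the line has Hausdorff dimension $1$.
\end{Thm}

Theorem \ref{thm:ray} follows from a description of the sets $\Zc^h$ which holds in every dimension and for all $h$ at once. Its first half rules out thin infinite sections.

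\begin{Thm}\label{thm:structure}
Almost surely, the following holds for every $h\in\Hb$. At most $d$ points of $\Zc^h$ lie outside the support of the measure $\dd L^h$, and these are exactly the isolated points of $\Zc^h$. Moreover, for every compact interval $J$ with $L^h(J)>0$, the set $\Zc^h\cap J$ has Hausdorff dimension $1/2$ and its image under $B$ has Hausdorff dimension $1$.
\end{Thm}

An isolated point of $\Zc^h$ is called a \emph{crossing time} if $X^h$ changes sign there, and a \emph{touching time} otherwise. Let $\Hc_{j,m}$ be the set of $h\in\Hb$ having exactly $j$ crossing times and $m$ touching times. The second half of the description determines which pairs $(j,m)$ occur.

\begin{Thm}\label{thm:class}
Let $j,m\ge0$ be integers with $j+m\ge1$. If $2j+m<d$ or $(j,m)=(0,d)$, then almost surely $\Hc_{j,m}$ is non-empty and has Hausdorff dimension $d-2j-m$. In all other cases, $\Hc_{j,m}$ is almost surely empty.
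\end{Thm}

Thus, in the $d$-dimensional space $\Hb$, a touching time has codimension one and a crossing time has codimension two. The delicate cases are the critical ones, $2j+m=d$ with $j\ge1$. For instance, a plane in $\R^3$ may have a crossing time, but it then has no other isolated zero. The critical case $(j,m,d)=(2,0,4)$ gives the threshold in the next result, where a Brownian loop means a Brownian bridge from $0$ to $0$ indexed by $\R/\mathbb{Z}$.

\begin{Cor}\label{cor:loop}
Consider the event that some hyperplane meets a Brownian loop in $\R^d$ at exactly two times, with the two resulting arcs on opposite sides. This event has positive probability if and only if $d\ge5$.
\end{Cor}

\medskip
\noindent{\bf Related works.}
Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK} proved that linear Brownian motion has no points of increase, so that a fixed direction has no crossing times. Shorter proofs were found by Adelman \cite{Ade}, Burdzy \cite{Bur} and Peres \cite{Per}. For a fixed direction, Perkins \cite{Perk} identified local time with a Hausdorff measure on all level sets at once. Local times on families of hyperplanes and curves were studied by Bass \cite{Bas} and by Bass and Khoshnevisan \cite{BK}.

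The closest earlier work is the memoir of Bass and Burdzy \cite{BB}, which solves Problem 8 of Taylor \cite{Tay} by showing that there are no cut lines. The existence of cut planes in $\R^3$ is due to Pemantle (see \cite{BB}). These results concern the case $(j,m)=(1,0)$ of Theorem \ref{thm:class}. Our contribution is Theorems \ref{thm:ray} and \ref{thm:structure}, and the treatment of hyperplanes with several isolated zeros, including all the critical cases. We do not use the theorem of \cite{BB}: it is recovered as the critical case $(j,m,d)=(1,0,2)$.

Several of our tools have precedents. Union bounds over nets of lines appear in \cite{Pem}, and a related count of zeros for slices of the Brownian sheet appears in \cite{Kho}. Proposition \ref{prop:window} adapts the renewal argument of \cite{Bur} to a window of directions. The existence proof extends Pemantle's idea of taking a second moment over directions. The critical cases are handled by a variant of the classical argument showing that a critical branching process dies out.

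\bigskip
Section \ref{sec:prelim} collects facts on local times and survival probabilities. Theorem \ref{thm:structure} is proved in Section \ref{sec:zero}. In Section \ref{sec:cost} we bound, up to a constant factor, the probability that some hyperplane in a small ball of $\Hb$ has a crossing time. Section \ref{sec:patterns} contains the proofs of Theorems \ref{thm:class} and \ref{thm:ray} and of Corollary \ref{cor:loop}.

\section{Local times and survival probabilities}\label{sec:prelim}

We denote by $(\Fc_t)$ the filtration of $B$. Constants $c,C>0$ may change from line to line. They may depend on $d$ and on parameters that have been fixed, such as a radius $R$ or a time interval, but never on the parameters $\delta,\rho,\eps,r,k$ that we send to a limit.

\bigskip
\noindent\textbf{The space of hyperplanes.}
We equip $\Hb$ with the distance $|h-h'|:=|v-v'|+|a-a'|$. For $R\ge1$, let $\Hb_R:=\{(v,a):|a|\le R\}$. Note that
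\begin{equation}\label{eq:lip}
|X^h_t-X^{h'}_t|\le R\,|h-h'|\qquad\text{whenever } |B_t|\le R.
\end{equation}
For $\delta\in(0,1)$, we fix a set $\Nc_\delta\subset\Hb_R$ with at most $C\delta^{-d}$ elements such that the closed balls of radius $\delta$ centred on $\Nc_\delta$ cover $\Hb_R$.

\bigskip
\noindent\textbf{Local times.}
The following result goes back to \cite{Bas}. We include the short argument, since we need the H\"older exponent.

\begin{Prop}\label{prop:lt}
There is a version of $(L^h_t)$ which is locally H\"older continuous in $(t,h)$ of every order less than $1/2$. Almost surely, for all $v$ and $t$, the function $a\mapsto L^{(v,a)}_t$ is the density of the occupation measure of $v\cdot B$ on $[0,t]$. Moreover, for all $h$ and $J$, we have $L^h(J)=0$ whenever $X^h\ge0$ on $J$ or $X^h\le0$ on $J$.
\end{Prop}

\begin{proof}
By Tanaka's formula, $L^h_t=|X^h_t|-|X^h_0|-\int_0^t\operatorname{sgn}(X^h_u)\,v\cdot\dd B_u$. If $|h-h'|\le\delta\le1$, the two integrands differ in norm by at most $\delta+2\cdot\one_{\{|X^h_u|\le\delta(1+|B_u|)\}}$. The difference of the two stochastic integrals therefore has quadratic variation on $[0,T]$ at most
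\[
2\delta^2T+16\,\delta\Big(1+\sup_{[0,T]}|B|\Big)\sup_{b\in\R}L^{(v,b)}_T,
\]
which is $O(\delta)$ in every $L^p$. The first claim follows from the Burkholder--Davis--Gundy inequalities and Kolmogorov's criterion. The occupation formula holds for a countable dense set of $v$, and extends to all $v$ by continuity. If $X^h\ge0$ on $J$, it gives $L^{(v,b)}(J)=0$ for almost every $b<a$, and hence for $b=a$. The other case is symmetric.
\end{proof}

In particular, $\dd L^h$ has no atoms and is carried by $\Zc^h$, for all $h$ simultaneously.

\bigskip
\noindent\textbf{Survival in half-spaces and wedges.}
We shall use the following standard estimates.

\begin{Lem}\label{lem:surv}
Let $v\in\Sb^{d-1}$, $\beta:=v\cdot B$ and $x,t>0$, and let $A:=\{\inf_{[0,t]}\beta\ge-x\}$.
\begin{enumerate}
\item[(i)] We have $\Eb[x+\beta_t;A]=x$ and $\Pb(A)\le x/\sqrt t$. If $x\le\sqrt t$, then $\Pb(A)\ge cx/\sqrt t$.
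\item[(ii)] For every $p\ge0$, $\Eb\big[(1+t^{-1/2}\sup_{[0,12t]}|B|)^p;A\big]\le C_p\,x/\sqrt t$.
\item[(iii)] Let $Y$ be a random walk with standard Gaussian steps started at $y\in\R$. For $n\ge2$,
\[
\Pb(Y_q\ge-1,\ q\le n)\le\frac{C(1+|y|)}{\sqrt n},\qquad
\Eb\big[(1+|Y_n|)^{-3};\ Y_q\le1,\ q\le n\big]\le\frac Cn .
\]
\item[(iv)] Let $v'\in\Sb^{d-1}$ make an angle $\phi\in(0,\pi/3]$ with $v$, and set $\gamma:=\pi/(\pi-\phi)\le3/2$. Then
\[
\Pb\big(v\cdot B\ge-x\text{ and }v'\cdot B\ge-x\text{ on }[0,t]\big)\le C(x/\sqrt t)^{\gamma},
\]
where $C$ does not depend on $\phi$.
\end{enumerate}
\end{Lem}

\begin{proof}
Item (i) follows from optional stopping and the reflection principle.

For (ii), assume that $t=1$ and $x\le1$, and let $T$ be the minimum of $1$ and the hitting time of $1$ by $\beta$. The event $\{\inf_{[0,T]}\beta\ge-x\}$ contains $A$, has probability at most $2x$, and implies that $|\beta|\le1$ on $[0,T]$. We conclude by the strong Markov property at $T$ and the independence of $\beta$ and $B-\beta v$.

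The first bound in (iii) is the classical ballot estimate, see \cite{Koz}. For the second, let $l\ge0$ be an integer. If $Y_q\le1$ for all $q\le n$ and $Y_n\in(-l,1-l]$, then $Y_n-Y_{n-q}\ge-l-1$ for all $q\le n/2$. This condition on the last $\lfloor n/2\rfloor$ steps has probability at most $C(l+1)/\sqrt n$. Given these steps, $Y_n$ has density at most $C/\sqrt n$. It remains to sum over $l$.

For (iv), we may assume that $2x<\sqrt t$. Project on the plane spanned by $v$ and $v'$. We obtain a planar Brownian motion in a wedge of opening $\pi/\gamma$, started within distance $2x$ of the apex. Let $\tau$ be its exit time and $T_b$ the first time its distance to the apex is at least $b$. The conformal map $z\mapsto z^\gamma$ gives $\Pb(T_b\le\tau)\le C(x/b)^\gamma$. By optional stopping for the squared distance,
\[
\Eb[\tau\wedge T_{\sqrt t}]\le\int_0^{\sqrt t}b\,\Pb(T_b\le\tau)\,\dd b\le Cx^\gamma t^{1-\gamma/2}.
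\]
Finally, $\Pb(\tau\ge t)\le\Pb(T_{\sqrt t}\le\tau)+t^{-1}\Eb[\tau\wedge T_{\sqrt t}]$.
\end{proof}

\section{Hyperplanes without local time}\label{sec:zero}

\subsection{Comparison of nearby local times}

If $L^h(J)=0$, then H\"older continuity only bounds the local time of a hyperplane at distance $\delta$ from $h$ by about $\delta^{1/2}$. We need a bound of order almost $\delta$.

\begin{Lem}\label{lem:harnack}
Fix a compact interval $J$ and $R\ge1$. Almost surely on the event $\{\sup_J|B|\le R\}$, the following holds for all small enough $\delta\in\{2^{-k},k\ge1\}$. If $h\in\Hb_R$ and $h_0\in\Nc_\delta$ satisfy $L^h(J)=0$ and $|h-h_0|\le\delta$, then
\[
L^{h_0}(J)\le100\,R\delta\log^2\delta .
\]
\end{Lem}

\begin{proof}
For a fixed $h$ and $\eps>0$, set $A^h(\eps):=\int_J\one_{\{|X^h_u|\le\eps\}}\dd u$. Let $f(x):=\frac12((\eps-|x|)^+)^2$, so that $f''=\one_{(-\eps,\eps)}-2\eps\delta_0$. The It\^o--Tanaka formula gives
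\[
|A^h(\eps)-2\eps L^h(J)|\le\eps^2+2|M|,\qquad M:=\int_Jf'(X^h_u)\,\dd X^h_u,\qquad\langle M\rangle\le\eps^2A^h(\eps).
\]
Let $y\ge1$. Using the exponential supermartingales with parameters $\pm1/(2\eps^2)$, we have $|M|\le A^h(\eps)/4+2y\eps^2$ outside an event of probability at most $2e^{-y}$. Outside this event,
\begin{equation}\label{eq:AL}
A^h(\eps)\le4\eps L^h(J)+10y\eps^2
\qquad\text{and}\qquad
2\eps L^h(J)\le\tfrac32A^h(\eps)+5y\eps^2 .
\end{equation}
Take $y=\log^2\delta$ and $\rho=R\delta$. By the Borel--Cantelli lemma, for all small dyadic $\delta$, the bounds \eqref{eq:AL} hold for all $h\in\Nc_\delta\cup\Nc_{\delta^3}$ and $\eps\in\{\rho,3\rho\}$.

Now let $h,h_0$ be as in the statement, and choose $h_1\in\Nc_{\delta^3}$ within distance $\delta^3$ of $h$. By Proposition \ref{prop:lt} with exponent $2/5$, we have $L^{h_1}(J)\le\delta$ once $\delta$ is small, uniformly in $h$. By \eqref{eq:lip} and the first bound in \eqref{eq:AL},
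\[
A^{h_0}(\rho)\le A^{h_1}(3\rho)\le102\,y\rho^2 .
\]
The second bound in \eqref{eq:AL} now gives $L^{h_0}(J)\le79\,y\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}

Suppose that, for some $h$, there are $d+1$ points of $\Zc^h$ outside the support of $\dd L^h$. Then we can find disjoint intervals $J_l=[s_l,s_l']$, $1\le l\le d+1$, with rational endpoints, such that $X^h$ vanishes somewhere in the middle third of $J_l$ and $L^h(J_l)=0$. We can also find an integer $R$ such that $h\in\Hb_R$ and $|B|\le R$ on these intervals. By countability, we may regard the $J_l$ and $R$ as fixed.

By \eqref{eq:lip} and Lemma \ref{lem:harnack}, for every small dyadic $\delta$ there is some $h_0\in\Nc_\delta$ for which all the events
\[
G_l(h_0):=\big\{|X^{h_0}|\le R\delta\text{ somewhere in the middle third of }J_l,\ \ L^{h_0}(J_l)\le100R\delta\log^2\delta\big\}
\]
occur. Let $T$ be the first time in the middle third of $J_l$ at which $|X^{h_0}|\le R\delta$. By L\'evy's identity, given $\Fc_T$, the local time accumulated during $[T,T+|J_l|/3]$ has the law of $(\sup_{[0,|J_l|/3]}\beta-|X^{h_0}_T|)^+$, with $\beta$ an independent linear Brownian motion. Hence $\Pb(G_l(h_0)\mid\Fc_{s_l})\le C\delta\log^2\delta$. By the Markov property, the probability that such an $h_0$ exists is at most
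\[
C\delta^{-d}(\delta\log^2\delta)^{d+1},
\]
which tends to $0$. So almost surely, for every $h$, at most $d$ zeros lie outside the support of $\dd L^h$. Each of them has a neighbourhood disjoint from the support, and is therefore isolated in $\Zc^h$. Conversely, an isolated zero is not in the support, because $\dd L^h$ has no atoms.

Suppose next that $L^h(J)>0$, and let $\alpha<1/2$. Since $t\mapsto L^h_t$ is $\alpha$-H\"older on $J$, the mass distribution principle gives $\dim(\Zc^h\cap J)\ge\alpha$. For the converse, split $J$ into intervals of equal length $s$, and let $N$ be the number of those containing a zero. On each of these $|X^h|\le Ks^\alpha$, where $K$ is the H\"older constant of $B$ on $J$. The occupation formula gives $Ns\le2Ks^\alpha\sup_bL^{(v,b)}(J)$, whence $\dim(\Zc^h\cap J)\le1-\alpha$. So the dimension is $1/2$. The last claim follows from Kaufman's theorem \cite{Kau,MP}: for $d\ge2$, almost surely $\dim B(A)=2\dim A$ for all $A\subset[0,\infty)$. \qed

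\section{The cost of a crossing time}\label{sec:cost}

In the critical cases we cannot afford to lose any unbounded factor, so all the estimates of this section are up to constants.

\subsection{Nearly flat cones}

Write $B=(x,y)\in\R^{d-1}\times\R$. For $r\in(0,1)$, set $U^\pm_t:=y_t\pm r|x_t|$, so that
\begin{equation}\label{eq:sandwich}
U^-_t\le(w,1)\cdot B_t\le U^+_t\qquad\text{for all } w\in\R^{d-1}\text{ with }|w|\le r.
\end{equation}
The next lemma says that a cone of slope $r$ behaves like a half-space over about $1/r$ dyadic scales.

\begin{Lem}\label{lem:cone}
There exist $\eta,r_0\in(0,1)$ such that, for all $r\le r_0$ and with $\eps:=e^{-\eta/r}$,
\begin{enumerate}
\item[(i)] $\Pb(U^+>-\eps\text{ on }[0,1])\le C\eps$;
\item[(ii)] $\Pb(U^+<g\text{ on }[0,1])\ge cg$ for all $g\in[\eps,1]$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $N$ be the largest integer with $2^{-N}\ge\eps$. Then $rN\le2\eta$, and $N\ge1$ if $r_0$ is small enough given $\eta$. Set $t_l:=4^{l-N}$ for $0\le l\le N$, so that $\eps\le\sqrt{t_0}<2\eps$ and $t_N=1$.

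(i) Let $\tau:=\inf\{t:U^+_t\le-\eps\}$, and define
\[
p_l:=\Pb(\tau>t_l),\qquad b_l:=\Eb[U^+_{t_l}+\eps;\ \tau>t_l],\qquad\xi_l:=\sup_{t\in[t_l,t_{l+1}]}|x_t-x_{t_l}|.
\]
Then $\xi_l$ is independent of $\Fc_{t_l}$ and $\Eb[\xi_l]\le C_0\sqrt{t_l}$. For $t\in[t_l,t_{l+1}]$,
\[
U^+_t+\eps\le(U^+_{t_l}+\eps+r\xi_l)+(y_t-y_{t_l}),
\]
and the right-hand side stays positive on $\{\tau>t_{l+1}\}$. Condition on $\Fc_{t_l}$ and on the process $x$, and apply Lemma \ref{lem:surv}(i). With $a_l:=b_l+C_0r\sqrt{t_l}\,p_l$, we obtain
\[
b_{l+1}\le a_l,\qquad\sqrt{t_{l+1}}\,p_{l+1}\le2a_l .
\]
Hence $a_{l+1}\le(1+2C_0r)a_l$. Since $a_0\le C\eps$ and $rN\le2$, we get $p_N\le2a_{N-1}\le C\eps$.

(ii) Let $A:=\{y<g/2\text{ on }[0,2]\}$, so that $\Pb(A)\ge c_0g$. Let $T:=\inf\{t:U^+_t\ge g\}$ and $\xi'_l:=\sup_{[0,t_l]}|x|$. On $A\cap\{T\le t_l\}$ we have $0<g/2-y_T\le r\xi'_l$. Conditionally on $x$, the time $T$ is a stopping time for $y$. The strong Markov property at $T$ and Lemma \ref{lem:surv}(i) give, for $1\le l\le N$,
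\[
\Pb(A,\ t_{l-1}<T\le t_l)\le\frac{g}{\sqrt{t_{l-1}}}\,r\,\Eb[\xi'_l]\le Crg,
\]
and likewise $\Pb(A,\ T\le t_0)\le r\Eb[\xi'_0]\le Cr\eps\le Crg$. Therefore $\Pb(A,\ T\le1)\le C_1(2\eta+r)g$, where $C_1$ depends only on $d$. This is at most $c_0g/2$ if $\eta$ and $r_0$ are small.
\end{proof}

\subsection{Points of increase in a window of directions}

\begin{Prop}\label{prop:window}
Let $v_0\in\Sb^{d-1}$, $\delta>0$, and let $S$ be an integrable stopping time. The probability that there exist $v\in\Sb^{d-1}$ with $|v-v_0|\le\delta$ and $t\in[0,S]$ such that
\begin{equation}\label{eq:incr}
v\cdot B_s\le v\cdot B_t\le v\cdot B_u\quad\text{for all }0\le s\le t\le u\le S,\qquad v\cdot(B_S-B_t)\ge1,
\end{equation}
is at most $C\delta(1+\Eb[S])$, where $C$ depends only on $d$.
\end{Prop}

\begin{proof}
We may assume that $v_0=(0,\ldots,0,1)$ and that $r:=2\delta\le r_0$, where $r_0$ is as small as we wish. Any $v$ as in the statement is then $\lambda(w,1)$ with $|w|\le r$ and $0<\lambda\le1$, so \eqref{eq:incr} also holds with $(w,1)$ in place of $v$. With $\eps$ as in Lemma \ref{lem:cone}, define
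\[
\tau:=\inf\{t\ge0:U^+_t\le-\eps\},\qquad G:=\max_{[0,\tau]}U^-,\qquad\sigma:=\inf\{t\ge\tau:U^+_t\ge G\}.
\]
These times are almost surely finite. We call the path on $[0,\sigma]$ a \emph{cycle}, and we say that it is \emph{successful} if $\max_{[0,\tau]}U^+\ge1$. Repeating the construction with $B_{\sigma+\cdot}-B_\sigma$, and so on, we obtain i.i.d.\ cycles starting at times $0=\sigma_0<\sigma_1<\cdots$.

We claim that, if \eqref{eq:incr} holds and $t\in[\sigma_i,\sigma_{i+1})$, then the cycle starting at $\sigma_i$ is successful. After shifting the origin of time and space, we may suppose that $i=0$. If $t\ge\tau$, then \eqref{eq:sandwich} and \eqref{eq:incr} give
\[
U^+_t\ge(w,1)\cdot B_t\ge\max_{[0,\tau]}\,(w,1)\cdot B\ge G,
\]
which contradicts $t<\sigma$. So $t<\tau$. For $u\in[t,S]$ we have $U^+_u\ge(w,1)\cdot B_u\ge(w,1)\cdot B_t\ge0$. Hence $\tau>S$, and the last condition in \eqref{eq:incr} gives $U^+_S\ge1$. This proves the claim.

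Let $p$ be the probability that a cycle is successful, and let $N_S:=\#\{i\ge0:\sigma_i\le S\}$. The event $\{\sigma_i\le S\}$ is independent of the cycle starting at $\sigma_i$. Consequently, the probability in the statement is at most $p\,\Eb[N_S]$, and
\begin{equation}\label{eq:wald}
\Eb[N_S]\,\Pb(\sigma>1)\le\Eb\Big[\sum_{i:\,\sigma_i\le S}(\sigma_{i+1}-\sigma_i)\wedge1\Big]\le\Eb[S]+1 .
\end{equation}

Once $U^+$ reaches $1$, it stays nonnegative for a further unit of time with probability at least $c$. Thus $p\le C\,\Pb(\tau>1)\le C\eps$ by Lemma \ref{lem:cone}(i).

It remains to bound $\Pb(\sigma>1)$ from below. We have $U^+_{\tau+u}\le-\eps+\widetilde U^+_u$, where $\widetilde U^+$ is defined from $B_{\tau+\cdot}-B_\tau$. Since $G\ge0$, Lemma \ref{lem:cone}(ii) yields
\[
\Pb(\sigma>1)\ge c\,\Eb[(G+\eps)\wedge1]\ge c\int_\eps^1\Pb(G\ge g)\,\dd g .
\]
For $g\in[\eps,1]$, let $T$ be the exit time of $y$ from $(-\eps,2g)$. Then $T\le\tau$ and $\Eb[T]=2g\eps$. By Chebyshev's inequality for $x_T$, if $r_0$ is small,
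\[
\Pb(G\ge g)\ge\Pb(y_T=2g)-\Pb(r|x_T|>g)\ge\frac{\eps}{3g}-\frac{2(d-1)r^2\eps}{g}\ge\frac{\eps}{4g}.
\]
Therefore $\Pb(\sigma>1)\ge c\eps\log(1/\eps)=c\eta\eps/r$. By \eqref{eq:wald}, $p\,\Eb[N_S]\le Cr(1+\Eb[S])$.
\end{proof}

\subsection{Crossing near a given hyperplane}

We now prescribe the position of the hyperplane as well as its direction. In the next lemma, $B$ may start from any point.

\begin{Lem}\label{lem:cross}
Let $h_0=(v_0,a_0)\in\Hb$, $X:=X^{h_0}$, $\delta>0$ and $\rho\in(0,1]$. Let $E$ be the event that there exist $h=(v,a)\in\Hb$ and $t\in[\frac12,\frac52]$ such that
\[
|v-v_0|\le\delta,\qquad|X^h-X|\le\rho\text{ on }[0,3],\qquad X^h\le0\text{ on }[0,t],\qquad X^h\ge0\text{ on }[t,3].
\]
Set $\Omega:=\sup_{[0,3]}|B-B_0|$. Then, for every $p\ge0$,
\[
\Eb[(1+\Omega)^p;E]\le C_p(\delta\rho+\rho^3),
\]
where $C_p$ depends only on $p$ and $d$.
\end{Lem}

\begin{proof}
Let $S'_0:=0$ and, for $l\ge1$,
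\[
S_l:=\inf\{u\ge S'_{l-1}:|X_u|\le\rho\},\qquad S'_l:=\inf\{u\ge S_l:|X_u|=2\rho\}.
\]
Introduce the events
\begin{align*}
A_l&:=\{S_l\le5/2,\ X_{S'_i}=-2\rho\text{ for all }1\le i<l\},\\
F_l&:=\Big\{S'_l-S_l\le1/4,\ \sup_{[S_l,S'_l]}|B-B_{S_l}|\le1\Big\},\\
G_l&:=\{X_{S'_l+u}-X_{S'_l}\ge-3\rho\text{ for all }u\le1/4\}.
\end{align*}
We have $A_l\in\Fc_{S_l}$ and $\Pb(A_l)\le(3/4)^{l-1}$. Given $\Fc_{S_l}$, the variable $(S'_l-S_l)/\rho^2$ has bounded moments of every order, so that $\Pb(F_l^c\mid\Fc_{S_l})\le C\rho^6$. Let $K_l\in\Fc_{S'_l}$ be the event of Proposition \ref{prop:window} for the Brownian motion $\rho^{-1}(B_{S_l+\rho^2\cdot}-B_{S_l})$ and the stopping time $(S'_l-S_l)/\rho^2$. Then $\Pb(K_l\mid\Fc_{S_l})\le C\delta$.

On $E$ we have $|X_t|\le\rho$, so $t\in[S_l,S'_l)$ for some $l$. Since $X\le\rho$ on $[0,t]$, the event $A_l$ occurs. Suppose that $F_l$ occurs too. Then $S'_l\le11/4$. Since $X\ge-\rho$ on $[t,3]$, we get $X_{S'_l}=2\rho$, and $G_l$ occurs. Moreover $v\cdot(B_{S'_l}-B_t)=X^h_{S'_l}\ge\rho$, so $K_l$ occurs. We have shown that
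\[
E\subset\bigcup_{l\ge1}\big(A_l\cap F_l^c\big)\cup\big(A_l\cap F_l\cap K_l\cap G_l\big).
\]

By the Cauchy--Schwarz inequality, $\Eb[(1+\Omega)^p;A_l\cap F_l^c]\le C(3/4)^{l/2}\rho^3$. On $F_l$ we have $\Omega\le\Omega_l+1+\Omega'_l$, where
\[
\Omega_l:=\sup_{[0,S_l]}|B-B_0|,\qquad\Omega'_l:=\sup_{u\le3}|B_{S'_l+u}-B_{S'_l}|.
\]
Lemma \ref{lem:surv}(ii) gives $\Eb[(1+\Omega'_l)^p;G_l\mid\Fc_{S'_l}]\le C\rho$. Conditioning at $S'_l$ and then at $S_l$, and using that $\Omega_l\le\Omega$ on $A_l$, we find
\[
\Eb[(1+\Omega)^p;A_l\cap F_l\cap K_l\cap G_l]\le C\delta\rho\,\Eb[(1+\Omega_l)^p;A_l]\le C\delta\rho\,(3/4)^{l/2}.
\]
Summing over $l$ completes the proof.
\end{proof}

\section{Hyperplanes with prescribed isolated zeros}\label{sec:patterns}

\subsection{Patterns and the first moment}\label{sec:first}

A \emph{pattern} is a finite sequence $(\varsigma^-_l,\varsigma^+_l)_{1\le l\le n}$ of pairs of signs. The index $l$ is \emph{crossing} if $\varsigma^-_l\ne\varsigma^+_l$, and \emph{touching} otherwise. The pattern has \emph{type} $(j,m)$ if it has $j$ crossing and $m$ touching indices.

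Fix a pattern of type $(j,m)$ and disjoint intervals $J_l=[s_l,s'_l]$, $1\le l\le n$, listed in increasing order. We say that $h$ \emph{fits on $J_l$} if there is a time $t$ in the closed middle third of $J_l$ such that
\[
X^h_t=0,\qquad\varsigma^-_lX^h\ge0\text{ on }[s_l,t],\qquad\varsigma^+_lX^h\ge0\text{ on }[t,s'_l].
\]
In that case $L^h(J_l)=0$ by Proposition \ref{prop:lt}. By Theorem \ref{thm:structure}, $t$ is then an isolated zero, and it is a crossing or a touching time according to the nature of $l$.

Fix also $R\ge1$. Let $\Ec_l$ be the set of $h\in\Hb_R$ which fit on $J_l$ if $\sup_{J_l}|B|\le R$, and let $\Ec_l:=\emptyset$ otherwise. Put $\Ec:=\bigcap_l\Ec_l$. These sets are compact, and the event that one of them meets a given compact set is closed in path space. Every isolated zero lies in the middle third of arbitrarily short rational intervals. Hence $\Hc_{j,m}$ is covered by countably many sets $\Ec$ associated with patterns of type $(j,m)$.

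Let $D\subset\Hb$ be the closed ball of radius $\delta$ around some $h_0$. Then
\begin{equation}\label{eq:hit}
\Pb(\Ec_l\cap D\ne\emptyset\mid\Fc_{s_l})\le
\begin{cases}
C\delta^2&\text{if $l$ is crossing,}\\
C\delta&\text{if $l$ is touching.}
\end{cases}
\end{equation}
The first bound follows from \eqref{eq:lip} and Lemma \ref{lem:cross}, after scaling and, if necessary, replacing $h$ by $-h$. For the second, consider the first time in the middle third of $J_l$ at which $|X^{h_0}|\le R\delta$. From that time, $\varsigma^+_lX^{h_0}$ must stay above $-R\delta$ for a duration $|J_l|/3$, and we apply Lemma \ref{lem:surv}(i).

By \eqref{eq:hit} and the Markov property, the expected number of $h_0\in\Nc_\delta$ whose ball meets $\Ec$ is at most $C\delta^{2j+m-d}$. Letting $\delta\to0$, we obtain the following.

\begin{Prop}\label{prop:upper}
Almost surely, $\Hc_{j,m}$ is empty if $2j+m>d$, and $\dim\Hc_{j,m}\le d-2j-m$ otherwise.
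\end{Prop}

\subsection{The critical cases}

\begin{Prop}\label{prop:critical}
If $j\ge1$ and $2j+m=d$, then $\Hc_{j,m}$ is almost surely empty.
\end{Prop}

The idea is to reveal the whole path except on a fine family of gaps. The number of gaps near which a crossing can still take place has bounded mean, and each gap has a fair chance of destroying all the crossings near it. So the revealed information never makes the event $\{\Ec\ne\emptyset\}$ nearly certain, which forces this event to be null.

\begin{proof}
It suffices to show that $\Pb(\Ec\ne\emptyset)=0$, with $\Ec$ as in Section \ref{sec:first}. Choose a crossing index $l_0$. Replacing $h$ by $-h$ if necessary, we may assume that $(\varsigma^-_{l_0},\varsigma^+_{l_0})=(-,+)$. Write $J:=J_{l_0}=[s,s+3\ell]$, and let $\Ec':=\Hb_R\cap\bigcap_{l\ne l_0}\Ec_l$.

\medskip
\noindent\textbf{The gaps.}
For a large integer $k$, set $\theta:=\ell2^{-k}$ and consider the grid $t_q:=s+q\theta$, $0\le q\le3\cdot2^k$. The \emph{gaps} are the intervals $(t_{2i+1},t_{2i+2})$ contained in $J$. Let $\Gc_k$ be the $\sigma$-field generated by $B$ outside the gaps. Given $\Gc_k$, the paths in the gaps are independent Brownian bridges.

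The $\sigma$-field $\Gc_k$ contains the one generated by $B$ on the grid and outside $J$, and the latter increases with $k$ to $\sigma(B)$. Since conditional expectation is an orthogonal projection, it follows that
\begin{equation}\label{eq:levy}
\Pb(\Ec=\emptyset\mid\Gc_k)\longrightarrow\one_{\{\Ec=\emptyset\}}\quad\text{in }L^2\text{ as }k\to\infty.
\end{equation}

For $2^{k-1}-1\le i\le2^k-1$, let $I_i:=[t_{2i},t_{2i+3}]$. This interval meets exactly one gap. The \emph{cores} $[t_{2i}+\theta/2,\,t_{2i+3}-\theta/2]$ cover the middle third of $J$. Let $\Cc_i$ be the set of $h\in\Hb_R$ for which there is a time $t$ in the core of $I_i$ such that
\begin{itemize}
\item $X^h\le0$ on $[t_{2i},t]$ and at all grid times $t_q$ with $q\le2i$;
\item $X^h\ge0$ on $[t,t_{2i+3}]$ and at all grid times $t_q$ with $q\ge2i+3$.
\end{itemize}
We declare $\Cc_i$ to be empty if $|B|>R$ somewhere on $I_i$ or on the grid. Define
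\[
\Gamma_i:=\{\Cc_i\cap\Ec'\ne\emptyset\},\qquad\omega_i:=1+\theta^{-1/2}\max_{1\le q\le3}|B_{t_{2i+q}}-B_{t_{2i}}|.
\]
Then $\{\Ec\ne\emptyset\}\subset\bigcup_i\Gamma_i$, and $\omega_i$ is $\Gc_k$-measurable. The event $\Gamma_i$ depends only on $\Gc_k$ and on the bridge in the gap of $I_i$. The $\Gamma_i$ are therefore conditionally independent given $\Gc_k$.

\medskip
\noindent\textbf{A bounded first moment.}
We show that
\begin{equation}\label{eq:bounded}
\sum_i\Eb[\omega_i;\Gamma_i]\le C\qquad\text{for all large }k.
\end{equation}
Let $\delta:=2^{-k}$ and $\rho:=R\delta/\sqrt\theta$, so that $\rho=C2^{-k/2}\le1$. Let $D$ be the ball of radius $\delta$ around some $h_0\in\Nc_\delta$. The sequence $Y_q:=\theta^{-1/2}X^{h_0}_{t_q}$ is a random walk with standard Gaussian steps. If $\Cc_i$ meets $D$, then by \eqref{eq:lip} the following three events occur:
\begin{enumerate}
\item[(a)] $Y_q\le1$ for all $q\le2i$;
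\item[(b)] the event $E$ of Lemma \ref{lem:cross}, for the path on $I_i$ rescaled to $[0,3]$;
\item[(c)] $Y_q\ge-1$ for all $q\ge2i+3$.
\end{enumerate}
Let $\Omega$ be as in Lemma \ref{lem:cross} for the rescaled path. On the event (b),
\[
\omega_i\le1+\Omega,\qquad|Y_{2i}|\le1+\Omega,\qquad|Y_{2i+3}|\le1+2\Omega .
\]
Each of (a) and (c) involves at least $2^{k-1}$ steps. By Lemma \ref{lem:surv}(iii), on the event (b), the conditional probability of (c) given $\Fc_{t_{2i+3}}$ is at most $C(1+\Omega)2^{-k/2}$. On (b) we also have $1\le C(1+\Omega)^3(1+|Y_{2i}|)^{-3}$. Lemma \ref{lem:cross} with $p=5$, followed by Lemma \ref{lem:surv}(iii), yields
\begin{align*}
\Eb[\omega_i;\ \Cc_i\cap D\ne\emptyset\mid\Fc_s]
&\le C2^{-k/2}(\delta\rho+\rho^3)\,\Eb\big[(1+|Y_{2i}|)^{-3};\ Y_q\le1,\ q\le2i\ \big|\ \Fc_s\big]\\
&\le C\,2^{-k/2}\cdot2^{-3k/2}\cdot2^{-k}.
\end{align*}
There are at most $2^k$ values of $i$, so the sum over $i$ is at most $C\delta^2$. We combine this with \eqref{eq:hit} for the indices $l\ne l_0$, applying the Markov property in chronological order, and we sum over $h_0\in\Nc_\delta$. This bounds the left-hand side of \eqref{eq:bounded} by $C\delta^{-d}\delta^{2j+m}=C$.

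\medskip
\noindent\textbf{Destroying the crossings near a gap.}
Let $I'_i$ and $I''_i$ be the first and second halves of the closure of the gap of $I_i$. Let $K_i$ be the event that $B_{t_{2i}}$ is interior to the convex hull of $B(I''_i)$, and that $B_{t_{2i+3}}$ is interior to the convex hull of $B(I'_i)$.

On $K_i$, the set $\Cc_i$ is empty. Indeed, let $h\in\Cc_i$, with associated time $t$. If $t$ is at most the midpoint of the gap, then $X^h\ge0$ on $I''_i$. This forces $X^h_{t_{2i}}>0$, a contradiction. Otherwise $X^h\le0$ on $I'_i$, which forces $X^h_{t_{2i+3}}<0$, again a contradiction.

For $M\ge1$, let $\kappa(M)$ be the probability that each half of a standard Brownian bridge from $0$ to $0$ in $\R^d$ has a convex hull containing the ball of radius $3M$ about $0$. The bridge has full support, so $\kappa(M)>0$. Suppose that $\omega_i\le M$. After recentring at $B_{t_{2i}}$ and rescaling, the path in the gap is a standard bridge plus an affine function of norm at most $M$. If the bridge has the property just described, then both halves of the path have convex hulls containing the ball of radius $2M$, and $K_i$ occurs. Writing $q_i:=\Pb(\Gamma_i\mid\Gc_k)$, we conclude that
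\begin{equation}\label{eq:kill}
1-q_i\ge\kappa(M)\qquad\text{on }\{\omega_i\le M\}.
\end{equation}

\medskip
\noindent\textbf{Conclusion.}
Let $Q_k:=\sum_i\omega_iq_i$. By \eqref{eq:bounded}, $\Eb[Q_k]\le C$. On $\{Q_k\le M\}$, at most $2M$ indices satisfy $q_i>1/2$, and each of them has $\omega_i\le2M$. The other indices satisfy $1-q_i\ge e^{-2q_i}$. By conditional independence and \eqref{eq:kill},
\[
\Pb(\Ec=\emptyset\mid\Gc_k)\ge\prod_i(1-q_i)\ge\kappa(2M)^{2M}e^{-2M}\qquad\text{on }\{Q_k\le M\}.
\]
The right-hand side is positive and does not depend on $k$. So \eqref{eq:levy} implies that $\Pb(\Ec\ne\emptyset,\ Q_k\le M)\to0$ as $k\to\infty$. Hence $\Pb(\Ec\ne\emptyset)\le C/M$, and we let $M\to\infty$.
\end{proof}

\begin{Rk}
The assumption $j\ge1$ is essential for \eqref{eq:kill}. Resampling a gap can destroy a point of increase, whereas it may only displace a maximum. This accounts for the exceptional pair $(0,d)$ in Theorem \ref{thm:class}.
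\end{Rk}

\subsection{Existence}

In this section $J_l:=[4l-3,4l]$. We say that $h$ \emph{fits the pattern} if it fits on every $J_l$.

\begin{Prop}\label{prop:exist}
Consider a pattern of type $(j,m)$ with $n=j+m\ge1$.
\begin{enumerate}
\item[(i)] If $0<\alpha<d-2j-m$, then with positive probability the set of $h$ which fit the pattern has Hausdorff dimension at least $\alpha$.
\item[(ii)] If $(j,m)=(0,d)$, then with positive probability some $h$ fits the pattern.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Write $B_{s_l+u}-B_{s_1}=z_l+W^l_u$ for $u\in[0,3]$. Here the $W^l$ are independent Brownian motions started at $0$, and $z_1=0$. Given the $W^l$, the vector $(z_2,\ldots,z_n)$ is a non-degenerate Gaussian vector. Passing to an equivalent probability measure, we may assume that $z_2,\ldots,z_n$ are independent standard Gaussian vectors, independent of the $W^l$. The claim is invariant under translations, so we may also take $B_{s_1}=0$.

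\medskip
\noindent\textbf{Approximate levels.}
Let $\eps\in(0,1/2]$ and $v\in\Sb^{d-1}$. For each $l$ we define a random measure $\mu^v_l$ on $[-1,1]$. If $l$ is crossing and $t\in[1,2]$, let $A_l(t,v)$ be the event that
\[
\varsigma^-_l\,v\cdot(W^l_u-W^l_t)\ge-\eps\ \text{ for }u\in[0,t],\qquad\varsigma^+_l\,v\cdot(W^l_u-W^l_t)\ge-\eps\ \text{ for }u\in[t,3],
\]
and set
\[
\mu^v_l(f):=\eps^{-2}\int_1^2\one_{A_l(t,v)}\,\one_{\{|v\cdot W^l_t|\le1\}}\,f(v\cdot W^l_t)\,\dd t .
\]
If $l$ is touching, let $t$ be the first time at which $\varsigma^+_l\,v\cdot W^l$ attains its minimum over $[0,3]$. We let $\mu^v_l$ be the unit mass at $v\cdot W^l_t$ if $t\in[1,2]$ and $|v\cdot W^l_t|\le1$, and the zero measure otherwise.

Let $F_l(v)$ be the total mass of $\mu^v_l$. In both cases $\Eb[F_l(v)]\ge c$. For crossing $l$, this holds because the paths seen forwards and backwards from time $t$ are independent Brownian motions, and by the reflection principle each meets its constraints with probability at least $c\eps$.

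\medskip
\noindent\textbf{The two-direction estimate.}
Let $v,v'$ make an angle $\phi\in(0,\pi/3]$. For touching $l$ we have $F_l\le1$. We claim that, for crossing $l$,
\begin{equation}\label{eq:twodir}
\Eb[F_l(v)F_l(v')]\le C/\phi .
\end{equation}
We drop the index $l$, and by symmetry we take $(\varsigma^-,\varsigma^+)=(-,+)$. We must bound $\Pb(A(t,v)\cap A(t',v'))$ for $t,t'\in[1,2]$, and we may assume that $u:=t'-t>0$. Since $\Pb(A(t,v))\le\eps^2$, the pairs with $u\le\eps^2$ contribute $O(1)$ to \eqref{eq:twodir}.

Suppose that $u>\eps^2$, and let $\Delta:=|W_{t'}-W_t|$. The Brownian motions $W^-_s:=W_t-W_{t-s}$ and $W^+_s:=W_{t'+s}-W_{t'}$, $s\in[0,1]$, are independent of each other and of the increments on $[t,t']$. On $A(t,v)\cap A(t',v')$, we have on $[0,1]$
\[
v\cdot W^-\ge-\eps,\quad v'\cdot W^-\ge-\eps-\Delta,\qquad v'\cdot W^+\ge-\eps,\quad v\cdot W^+\ge-\eps-\Delta .
\]
Condition on the increments on $[t,t']$, and apply the Markov property to $W^-$ at time $u/2$. After that time we use Lemma \ref{lem:surv}(iv), with $x=\eps+\Delta+|W^-_{u/2}|$ and duration $1/2$. Before that time we use Lemma \ref{lem:surv}(ii). The constraints on $W^-$ thus have conditional probability at most
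\[
C\,\frac{\eps}{\sqrt u}\,u^{\gamma/2}\Big(1+\frac{\Delta}{\sqrt u}\Big)^{3/2},\qquad\gamma=\frac{\pi}{\pi-\phi},
\]
and the same holds for $W^+$. We also need the event $A'$ that $v\cdot(W_{t+s}-W_t)\ge-\eps$ and $v'\cdot(W_{t'}-W_{t'-s})\ge-\eps$ for all $s\le u/2$. Lemma \ref{lem:surv}(ii), applied to each half of $[t,t']$, gives $\Eb[(1+\Delta/\sqrt u)^3;A']\le C\eps^2/u$. Altogether,
\[
\Pb(A(t,v)\cap A(t',v'))\le C\eps^4u^{\gamma-2}.
\]
Since $\int_0^1u^{\gamma-2}\dd u\le\pi/\phi$, this proves \eqref{eq:twodir}.

\medskip
\noindent\textbf{Aligning the levels.}
Define
\[
Z_\eps(v):=\int\mu^v_1(\dd a_1)\cdots\mu^v_n(\dd a_n)\prod_{l=2}^n\eps^{-1}\one_{\{|v\cdot z_l+a_l-a_1|\le\eps\}} .
\]
Since $|a_l-a_1|\le2$, integrating over the $z_l$ gives $\Eb[Z_\eps(v)]\ge c$. The pair $(v\cdot z_l,v'\cdot z_l)$ has density at most $C/\phi$. Together with \eqref{eq:twodir}, this gives
\[
\Eb[Z_\eps(v)Z_\eps(v')]\le C\phi^{-(n-1)-j}=C\phi^{-(2j+m-1)} .
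\]
Let $V$ be a closed spherical cap of angular diameter $\pi/3$, and let $\nu_\eps$ be the measure on $V$ with density $Z_\eps$. Because $\alpha+2j+m-1<d-1$,
\[
\Eb\Big[\iint|v-v'|^{-\alpha}\,\nu_\eps(\dd v)\,\nu_\eps(\dd v')\Big]\le C .
\]
In particular $\Eb[\nu_\eps(V)^2]\le C$. By the Paley--Zygmund and Markov inequalities, with probability bounded below uniformly in $\eps$, the measure $\nu_\eps$ has mass at least $c$ and $\alpha$-energy at most $C$. With positive probability, this happens for infinitely many $\eps\in\{2^{-k},k\ge1\}$. A subsequence then converges weakly to a non-zero measure $\nu$ of finite $\alpha$-energy, whose support has dimension at least $\alpha$.

Every $v$ in this support is a limit of directions $v_k$ with $Z_{\eps_k}(v_k)>0$ and $\eps_k\to0$. Extracting convergent subsequences of the associated times in $[1,2]$, we find $a\in\R$ such that $(v,a)$ fits the pattern. The map $(v,a)\mapsto v$ is Lipschitz, so (i) follows.

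\medskip
(ii) Let $e_1,\ldots,e_d$ be the canonical basis and $Q:=[\frac12,\frac32]^d$. Consider the event that, for every $l$, the set $B(J_l)$ lies within distance $1/(4\sqrt d)$ of $e_l$ and, for every $w\in Q$, the function $\varsigma^+_l\,w\cdot B$ attains its minimum over $J_l$ in the middle third. This event has positive probability. Indeed, it suffices that on $J_l$ the path stays close to one which rests at $e_l$, apart from a short round trip in the direction $-\varsigma^+_l(1,\ldots,1)$ during the middle third. On this event, the continuous functions
\[
g_l(w):=\varsigma^+_l\min_{J_l}\big(\varsigma^+_l\,w\cdot B\big)-1
\]
satisfy $|g_l(w)-(w_l-1)|\le3/8$ on $Q$. So $g_l<0$ on the face $\{w_l=\frac12\}$ and $g_l>0$ on the face $\{w_l=\frac32\}$. By the Poincar\'e--Miranda theorem, the $g_l$ have a common zero $w\in Q$. The hyperplane $(w/|w|,1/|w|)$ fits the pattern.
\end{proof}

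\subsection{Proofs of Theorems \ref{thm:class} and \ref{thm:ray}}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The emptiness statements and the upper bound on the dimension are Propositions \ref{prop:upper} and \ref{prop:critical}.

Let $\Hc^+_{j,m}$ be the set of hyperplanes with at least $j$ crossing times and at least $m$ touching times. The events of Proposition \ref{prop:exist} depend only on the increments of $B$ over $[0,4n]$. Almost surely, they therefore occur for $B_{4nq+\cdot}$ for some integer $q$.

If $2j+m<d$, we deduce that $\dim\Hc^+_{j,m}\ge d-2j-m$ almost surely. By Theorem \ref{thm:structure} and Proposition \ref{prop:upper}, the set $\Hc^+_{j,m}\setminus\Hc_{j,m}$ has dimension at most $d-2j-m-1$. Hence $\dim\Hc_{j,m}=d-2j-m$. If $(j,m)=(0,d)$, we deduce that $\Hc^+_{0,d}$ is almost surely non-empty, and it equals $\Hc_{0,d}$ by Theorem \ref{thm:structure}.
\end{proof}

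\begin{proof}[Proof of Theorem \ref{thm:ray}]
When $d=2$, every $j\ge1$ satisfies $2j+m\ge d$. By Theorems \ref{thm:structure} and \ref{thm:class}, almost surely no line has a crossing time. Let $h$ be a line which meets the interior of the convex hull of $B(J)$. Then $X^h$ takes both strictly positive and strictly negative values in the interior of $J$. If $L^h(J)=0$, then by Theorem \ref{thm:structure} the interior of $J$ contains only finitely many zeros of $X^h$. One of them must be a crossing time, which is impossible. Thus $L^h(J)>0$, and the statement on the dimension follows from Theorem \ref{thm:structure}.
\end{proof}

\subsection{Brownian loops}

\begin{proof}[Proof of Corollary \ref{cor:loop}]
We use two standard facts. Re-rooting the loop at a fixed time preserves its law up to translation. Also, for every $u<1$, the law of the loop on $[0,u]$ is equivalent to Wiener measure.

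Let $d\le4$. If the event in the statement had positive probability, then after re-rooting at a suitable rational time we could assume that both crossing times lie in $(0,u)$ for some fixed $u<1$. Brownian motion would then have, with positive probability, a hyperplane with at least two crossing times. This contradicts Theorem \ref{thm:class}.

Let $d\ge5$, and apply Proposition \ref{prop:exist}(i) to the pattern $((-,+),(+,-))$. By countability, there are fixed intervals $[s_1,s'_1]$ and $[s_2,s'_2]$, with $s'_1<s_2$, such that the following has positive probability: for some $h$, the function $X^h$ has exactly one zero in each interval, is negative at $s_1$ and $s'_2$, and is positive at $s'_1$ and $s_2$. By stationarity of the increments and scaling, we may take $s_1=0$ and $s'_2=1/2$. The same event then has positive probability for the loop.

Given the loop on these two intervals, its two remaining parts are independent Brownian bridges. Each has both its endpoints strictly on the same side of $h$. With positive conditional probability, both avoid the hyperplane, which then has the required property.
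\end{proof}

\end{document}
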